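\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A sharp endpoint shift theorem for the Laplacian in polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

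\begin{abstract}
We determine the limiting regularity of the Poisson problem with Dirichlet, Neumann, or mixed boundary conditions on Lipschitz polytopes of any dimension, in $L^p$-based Besov spaces for all $1\le p\le\infty$. At the critical order $s_*$, data in a space of type $B^{s_*-2}_{p,1}$ produce solutions with modulus of smoothness $O(t^{s_*}|\log t|^{\kappa_*})$. This rate is attained for smooth data, and the index $1$ cannot be increased. The exponent $\kappa_*$ is computed from finitely many singularity functions. It vanishes for polygons, but need not vanish for polyhedra. For the Dirichlet problem on a convex polyhedron, the $L^2$-based endpoint estimate holds without a logarithm if and only if the largest dihedral angle differs from $2\pi/5$.
\end{abstract}

\keywords{Besov spaces, polyhedral domains, edge singularities, vertex singularities}
\subjclass[2020]{35J25, 35B65}
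\maketitle

\section{Introduction}

On a smooth domain, the solution of $-\Delta u=f$ with homogeneous boundary conditions gains two derivatives over $f$:
\begin{equation}\label{eq:shift}
f\in H^{s-2}\quad\Longrightarrow\quad u\in H^{s},\qquad s\ge1 .
\end{equation}
On a polygon or polyhedron this shift theorem is confined to a range $s<s_*$ fixed by the corners and edges. The present paper describes what happens at $s=s_*$.

In two dimensions, Melenk and Rojik \cite[Thm.~1.1]{MR} proved the substitute
\begin{equation}\label{eq:endpoint}
f\in B^{s_*-2}_{2,1}\quad\Longrightarrow\quad u\in B^{s_*}_{2,\infty}
\end{equation}
near a corner of angle $\omega$. They take $s_*=1+\pi/\omega$ for Dirichlet or Neumann conditions and $s_*=1+\pi/(2\omega)$ for mixed conditions. Their work extends results of Bacuta, Bramble, and Xu \cite{BBX1,BBX2}. It includes an $L^p$-version for the Dirichlet problem, which requires $\pi/\omega+2/p>2$ and further conditions on the exponents \cite[Sec.~5]{MR}. They observe that edges in three dimensions are beyond the reach of their method.

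We treat all dimensions, all $p$, and all three types of boundary conditions. It turns out that \eqref{eq:endpoint} can be false for polyhedra. To see why, let a vertex singularity of degree $\lambda_\bv$ meet an edge with exponent $\lambda_\be$. At distance $z$ from the vertex, the coefficient of the edge singularity behaves like $z^{\lambda_\be^{\phantom{1}}\cdot(-1)+\lambda_\bv}$. If the vertex and the edge impose the same limit, $\lambda_\bv+3/p=\lambda_\be+2/p$, this is $z^{-1/p}$, which just fails to be in $L^p$. A factor $|\log t|^{1/p}$ in the modulus of smoothness results. Our proof that all losses are logarithmic, and of an exactly computable power, has three parts:
(a) two-sided estimates for solutions with polynomial right-hand side, by induction over tangent cones;
(b) an inequality that controls the smoothness of an arbitrary function by its local distance from such solutions;
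(c) a bound for this distance in terms of $f$, obtained from the resolvent by duality.

For general Lipschitz domains, Savar\'e \cite{Sav} proved the endpoint estimate $B^{-1/2}_{2,1}\to B^{3/2}_{2,\infty}$ by difference quotients; see \cite{Eb} for mixed problems. On polyhedra, regularity below the critical order and expansions in singularity functions are the subject of the theory begun in \cite{Kon} and developed in \cite{Gri,Dau88,Dau92,MazR}. Our exponents $\lambda_K$ follow Dauge's notion of injectivity modulo polynomials, and induction over tangent cones is also the organizing principle of \cite{Dau88}. Recent results for polytopes of any dimension include $W^{2,p}$-solvability for $p$ near $1$ \cite{KL} and $C^{2,\alpha}$-regularity for the Neumann problem with non-obtuse angles \cite{EL}; the latter also uses an induction over the symmetries of cones. An extra half power of a logarithm at matching edge and vertex exponents appears in the upper bounds of Bespalov and Heuer \cite{BH} for polynomial approximation of edge-vertex singularities. Part (b) combines Campanato's comparison with local solutions \cite{Cam} and the telescoping argument behind Marchaud's inequality.

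\subsection{Notation}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $\cP_n$ for the polynomials of degree at most $n$, and $p'$ for the conjugate exponent. We put $\ell(t)=1+|\log t|$. The symbols $\lesssim$, $\gtrsim$ hide constants independent of the functions and scales under consideration.

\subsubsection{Besov spaces}
Let $F=\sum_{i\ge0}\varphi_i*F$ be a Littlewood--Paley decomposition. Then $\|F\|_{B^a_{p,q}(\R^d)}$ is the $\ell^q$-norm of $(2^{ia}\|\varphi_i*F\|_{L^p})_i$. For a bounded Lipschitz domain $D$, the space $B^a_{p,q}(D)$ consists of restrictions to $D$, and $\widetilde B^a_{p,q}(D)$ of the elements of $B^a_{p,q}(\R^d)$ supported in $\overline D$. We denote by $M_k(u,t;D)$ the $k$-th order modulus of smoothness in $L^p(D)$. The following facts are used.
\begin{enumerate}[label=(B\arabic*)]
\item For $0<a<k$, an equivalent norm on $B^a_{p,q}(D)$ is $\|u\|_{L^p(D)}+\|(2^{ja}M_k(u,2^{-j};D))_{j\ge0}\|_{\ell^q}$, \cite[Thm.~1.118]{Tri06}.
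\item One linear extension operator is bounded $B^a_{p,q}(D)\to B^a_{p,q}(\R^d)$ for all $a,p,q$, \cite{Ryc}. Applying this to the complement of $\overline D$ in a large ball, and using a cut-off function, gives one projection $\Pi:B^a_{p,q}(\R^d)\to\widetilde B^a_{p,q}(D)$ that is bounded for all $a,p,q$.
\item Extension by zero is bounded $B^a_{p,q}(D)\to B^a_{p,q}(\R^d)$ for $0<a<1/p$, \cite{Tri02}.
\end{enumerate}

\subsubsection{Local polynomial approximation}
Let $D$ be a bounded Lipschitz domain or a Lipschitz cone. For $X\subset\R^d$ set
\[
o_tu(x)=t^{-d/p}\inf_{P\in\cP_{k-1}}\|u-P\|_{L^p(D\cap B_t(x))},\qquad
E(u,t;X)=\|o_tu\|_{L^p(D\cap X)} .
\]
This is a seminorm in $u$ that vanishes on $\cP_{k-1}$. On a cone, $o_tu(\rho x)=o_{t/\rho}[u(\rho\,\cdot)](x)$. By Fubini's theorem,
\begin{equation}\label{eq:trivial}
E(u,t;X)\lesssim\|u\|_{L^p(\{x\in D:\ \dist(x,X)<t\})}.
\end{equation}
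For open sets $V\Subset V'$ and small $t$,
\begin{equation}\label{eq:EM}
M_k(u,t;D\cap V)\lesssim E(u,2kt;V'),\qquad E(u,t;V)\lesssim M_k(u,t;D\cap V').
\end{equation}
The first estimate holds because $k$-th differences annihilate $\cP_{k-1}$. The second follows from the Bramble--Hilbert lemma and the equivalence, on Lipschitz domains, of $M_k(u,t)$ and $\inf_v(\|u-v\|_{L^p}+t^k|v|_{W^{k,p}})$, \cite{JS}.

\subsection{Setting and main results}

Let $d\ge2$, and let $\Omega\subset\R^d$ be a bounded Lipschitz domain whose closure is a finite union of $d$-simplices. Let $\Gamma_D\subset\partial\Omega$ be a finite, possibly empty, union of closed $(d-1)$-simplices, and let $H^1_D$ be the space of $H^1$-functions vanishing on $\Gamma_D$. For $f\in L^\infty(\Omega)$, let $u=Tf\in H^1_D$ be the weak solution of
\begin{equation}\label{eq:problem}
-\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad\partial_nu=0\ \text{ on }\partial\Omega\setminus\Gamma_D .
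\end{equation}
If $\Gamma_D=\emptyset$, we subtract from $f$ its mean and require $\int_\Omega u=0$.

Near $x\in\overline\Omega$, the domain agrees with $x+K_x$ for an open cone $K_x$, the \emph{tangent cone}. Cones always carry their boundary conditions, and only finitely many occur. The translations that preserve a cone $K$ and its boundary conditions form a subspace $L=L_K$, of codimension $m=m_K$. We write $K=L\times\cC$ with points $(z,y)$ and $\cC\subset\R^m$. Interior points have $m=0$, and face points have $m=1$. \emph{Edge points} have $m=2$; there $\cC$ is a sector of angle $\omega\in(0,2\pi)$.

We call $v$ a \emph{local solution} in an open set $O$ if, for some polynomial $P$, it is a locally $H^1$ weak solution of $-\Delta v=P$ in $\Omega\cap O$, with the homogeneous boundary conditions on $\partial\Omega\cap O$. The same term is used on cones. Let $\cS^\mu_K$ be the space of local solutions $w$ on all of $K$ for which
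\begin{equation}\label{eq:quasi}
w(\rho x)=\rho^\mu\bigl(w(x)+w^\flat(x)\log\rho\bigr),\qquad\rho>0,
\end{equation}
with some function $w^\flat$. Then $w^\flat$ is a harmonic local solution, homogeneous of degree $\mu$. The \emph{singular exponent} of $K$ is
\[
\lambda_K=\inf\{\mu:\ \cS_K^\mu\text{ contains a function that is not a polynomial}\}.
\]
Lemma~\ref{lem:exponents} shows that $\lambda_K>0$, that $\lambda_K=\infty$ for $m_K\le1$, and that at an edge point
\begin{equation}\label{eq:edge}
\lambda_K=\begin{cases}
\pi/\omega&\text{Dirichlet case},\\
\pi/\omega\quad\text{(but $4$ if $\omega=\pi/2$)}&\text{Neumann case},\\
\pi/(2\omega)\quad\text{(but $3$ if $\omega=\pi/2$)}&\text{mixed case}.
\end{cases}
\end{equation}

Fix $p\in[1,\infty]$ and an open set $U\subset\R^d$ containing an edge point. The choice $U=\R^d$ gives global results. Put $\cK=\{K_x:x\in\overline\Omega\cap U\}$ and
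\[
s_*=\min_{K\in\cK}\Bigl(\lambda_K+\frac{m_K}p\Bigr)>\frac2p .
\]
Cones attaining the minimum are called \emph{critical}. Fix an integer $k>s_*$ with $k\ge3$. For $s>2/p$, the data space is
\[
Y^s_{p,q}=\begin{cases}B^{s-2}_{p,q}(\Omega)&\text{if $s>1+1/p$, or if $\Gamma_D=\partial\Omega$ and $p\ge2$},\\
\widetilde B^{s-2}_{p,q}(\Omega)&\text{otherwise}.\end{cases}
\]
Lemma~\ref{lem:data} extends $T$ to this space by continuity. For $p=2$ the extension is the variational solution. Finally, $\kappa_*\ge0$ is the number given by the finite recursion in Definition~\ref{def:order}.

\begin{theorem}[Endpoint shift theorem]\label{thm:main}
In this setting the following statements hold.
\begin{enumerate}
\item For every open $V\Subset U$, all $f\in Y^{s_*}_{p,1}$, and $0<t\le1$,
\begin{equation}\label{eq:main}
M_k(Tf,t;\Omega\cap V)\lesssim t^{s_*}\ell(t)^{\kappa_*}\|f\|_{Y^{s_*}_{p,1}} .
\end{equation}
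\item There are $V\Subset U$ and $f\in C^\infty(\overline\Omega)$ such that
\[
\liminf_{t\to0}\,t^{-s_*}\ell(t)^{-\kappa_*}M_k(Tf,t;\Omega\cap V)>0 .
\]
\item For every $q>1$, estimate \eqref{eq:main} fails for some $V$ if $Y^{s_*}_{p,1}$ is replaced with $Y^{s_*}_{p,q}$.
\item One has $\kappa_*=i+n/p$ with $i\in\{0,1\}$ and $n\in\{0,\dots,d-2\}$. One can take $i=0$ if $s_*<2+3/p$. One can take $n=0$ if no critical cone has a critical tangent cone of smaller codimension $m$, which is the case for all but finitely many $p$.
\end{enumerate}
In particular, for $U=\R^d$, the operator $T:Y^{s_*}_{p,1}\to B^{s_*}_{p,\infty}(\Omega)$ is bounded if and only if $\kappa_*=0$.
\end{theorem}

\begin{proof}
Item (i) is proved in Section~\ref{sec:shift}, items (ii) and (iii) in Section~\ref{sec:sharp}, and item (iv) in Lemma~\ref{lem:order}. The last assertion follows from (i), (ii), and (B1).
\end{proof}

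\begin{remark}
If $u$ solves \eqref{eq:problem} only in $U$, then $u-Tf$ is a local solution there. By Proposition~\ref{prop:upper}, estimate \eqref{eq:main} holds for $u$ once $\|u\|_{L^p(\Omega\cap U)}$ is added to the norm of $f$. This is the local form considered in \cite{MR}. We do not treat curved faces or domains with cracks.
\end{remark}

The proof also gives the subcritical range, where the result is of the classical kind found in \cite{Dau88,Dau92}.

\begin{corollary}\label{cor:sub}
Let $2/p<s<s_*$ and $q\in[1,\infty]$. If $V\Subset U$ and $\Omega\cap V$ is a Lipschitz domain, then $\|Tf\|_{B^s_{p,q}(\Omega\cap V)}\lesssim\|f\|_{Y^s_{p,q}}$.
\end{corollary}

\begin{corollary}[Polygons]\label{cor:2d}
Let $d=2$, $1\le p\le\infty$, and let $U$ contain exactly one corner, with exponent $\lambda$ given by \eqref{eq:edge}. Then $s_*=\lambda+2/p$ and $\kappa_*=0$. Thus $T:Y^{s_*}_{p,1}\to B^{s_*}_{p,\infty}(\Omega\cap V)$ is bounded for $V$ as in Corollary~\ref{cor:sub}.
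\end{corollary}

This removes the restrictions of \cite[Sec.~5]{MR}. For a right angle with Neumann or mixed conditions, it also raises the order in \cite[Thm.~1.1]{MR} by two.

For the Dirichlet problem in three dimensions the answer is explicit. Let $\omega_\be$ be the dihedral angle of an edge $\be$. For a vertex $\bv$, define $\mu_\bv>0$ by requiring that $\mu_\bv(\mu_\bv+1)$ be the first Dirichlet eigenvalue of $K_\bv\cap S^2$.

\begin{corollary}[Polyhedra]\label{cor:3d}
Let $d=3$, $\Gamma_D=\partial\Omega$, and $U=\R^3$. Then $Y^{s_*}_{p,1}=B^{s_*-2}_{p,1}(\Omega)$, and:
\begin{enumerate}
\item $s_*$ is the smallest of the numbers $\pi/\omega_\be+2/p$ and $\min\{\mu_\bv,2\}+3/p$. If an edge and one of its endpoints both attain it, then $\kappa_*=1/p$. Otherwise $\kappa_*=0$.
\item Let $\Omega$ be convex with largest dihedral angle $\omega$, and let $p<\infty$. Then $s_*=\min\{\pi/\omega+2/p,\ 2+3/p\}$, and $T:B^{s_*-2}_{p,1}(\Omega)\to B^{s_*}_{p,\infty}(\Omega)$ is bounded if and only if $\pi/\omega\ne2+1/p$. In the exceptional case, already $T1\notin B^{s_*}_{p,\infty}(\Omega)$.
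\end{enumerate}
\end{corollary}

For $p=2$ the exceptional angle is $2\pi/5$. It does occur: the regular tetrahedron has $\omega=\arccos(1/3)<2\pi/5$, and it can be deformed continuously into a tetrahedron with a right dihedral angle.

\section{Polynomial right-hand sides}\label{sec:poly}

In this section $s=s_*$. We denote by $\cH(O)$ the local solutions in $O$ whose right-hand side lies in $\cP_{k-3}$. The tangent cone of $K\in\cK$ at a point $x\in\overline K\setminus L$ again belongs to $\cK$. It is invariant under translations by $L+\R x$, so its codimension is smaller than $m_K$. This permits induction on $m$.

\subsection{Expansion in singularity functions}

The set $G=K\cap S^{d-1}$ is a connected Lipschitz domain. Let $(e_i)$ be an orthonormal basis of eigenfunctions of the Laplace--Beltrami operator $A_G\ge0$ on $G$ with the induced boundary conditions. Write the eigenvalues as $\mu_i(\mu_i+d-2)$ with $\mu_i\ge0$, and let $\Sigma_K=\{\mu_i\}\cup\N_0$. The next two lemmas are of a classical type, cf.\ \cite{Kon,Dau88}.

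\begin{lemma}\label{lem:expansion}
The spaces $\cS_K^\mu$ are finite-dimensional, and trivial for $\mu\notin\Sigma_K$. Every $v\in\cH(B_1)$ has unique components $v_\mu\in\cS^\mu_K$, depending linearly on $v$, such that for each real $\nu\notin\Sigma_K$,
\[
\sum_{\mu<\nu}\|v_\mu\|_{L^\infty(K\cap B_1)}+\sup_{x\in K\cap B_{1/2}}|x|^{-\nu}\Bigl|v(x)-\sum_{\mu<\nu}v_\mu(x)\Bigr|\le C_\nu\|v\|_{L^1(K\cap B_1)} .
\]
If $v$ is harmonic, its components are harmonic and homogeneous.
\end{lemma}

\begin{proof}
Normalize $\|v\|_{L^1(K\cap B_1)}=1$. Testing with functions in $C_0^\infty(K\cap B_1)$ bounds the coefficients of $P=-\Delta v$. Moser's local boundedness estimate \cite[Chap.~8]{GT} then bounds $v$ on $K\cap B_{3/4}$. Its proof applies up to the boundary, since truncations preserve the Dirichlet condition and the Sobolev inequality holds on $K$.

Let $r^{n-2}g(\theta)$ be a homogeneous part of $P$, in polar coordinates. Let $g_0$ be the orthogonal projection of $g$ onto the kernel of $A_G-n(n+d-2)$, and let $\psi$ be the solution of $(A_G-n(n+d-2))\psi=g-g_0$ orthogonal to this kernel. Then
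\begin{equation}\label{eq:particular}
r^n\Bigl(\psi-\frac{g_0\log r}{2n+d-2}\Bigr)\in\cS^n_K
\end{equation}
has right-hand side $r^{n-2}g$. Subtracting these finitely many functions, we may assume that $v$ is harmonic.

The coefficients $\int_Gv(r\theta)e_i(\theta)\,d\theta$ solve Euler's differential equation. Finite energy forces them to be multiples of $r^{\mu_i}$, so $v=\sum_ic_ir^{\mu_i}e_i$. By orthogonality, the coefficients with $\mu_i<\nu$ are bounded, and the sum over $\mu_i>\nu$ has $L^2(K\cap B_\rho)$-norm $O(\rho^{\nu+d/2})$ for $\rho\le3/4$. Local boundedness at scale $\rho$ gives the pointwise estimate.

Uniqueness follows by restriction to rays. Applied to $v\in\cS_K^\mu$, with $k$ large, it shows that $\cS_K^\mu$ is spanned by the $r^{\mu_i}e_i$ with $\mu_i=\mu$ and the functions \eqref{eq:particular} with $n=\mu$.
\end{proof}

\begin{lemma}\label{lem:exponents}
\begin{enumerate}
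\item One has $\lambda_K>0$, and $\lambda_K=\infty$ if $m\le1$.
\item If $\mu\le\lambda_K$, every $w\in\cS_K^\mu$ is the sum of a polynomial in $\cS^\mu_K$ and a function independent of $z$.
\item If $m=2$, then \eqref{eq:edge} holds, and $w^\flat$ is a polynomial for all $w\in\cS_K^{\lambda_K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (i):} The set $\Sigma_K\subset[0,\infty)$ is discrete, and $\cS_K^0$ contains only constants. For $m\le1$, subtract a polynomial with the same Laplacian as $w$, having zero Cauchy data on $\partial K$ if $m=1$. Reflect if $m=1$, and apply Liouville's theorem.

\emph{Proof of (ii):} Difference quotients and Caccioppoli's inequality show that the components of $\nabla_zw$ belong to $\cS_K^{\mu-1}$. They are therefore polynomials satisfying the boundary conditions. The faces of $K$ are invariant under $L$. Hence
\[
w(z,y)-w(0,y)=\int_0^1z\cdot(\nabla_zw)(\tau z,y)\,d\tau
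\]
is a homogeneous polynomial that also satisfies them.

\emph{Proof of (iii):} By (ii) we may work in the sector, with polar angle $\vartheta\in(0,\omega)$. The numbers $\mu_i$ are $j\pi/\omega$ with $j\ge1$ (Dirichlet) or $j\ge0$ (Neumann), and $(j-\frac12)\pi/\omega$ with $j\ge1$ (mixed).

Let $n\ge2$ be an integer different from all $\mu_i$. The map that sends a homogeneous polynomial of degree $n$ to its Laplacian and its two boundary data is injective between spaces of dimension $n+1$. It is therefore onto, and $\cS^n_K$ consists of polynomials.

A non-integer $\mu_i$ gives a non-polynomial function. If $\mu_i=n$ is an integer, then $r^ne_i$ is a polynomial, which proves the claim about $w^\flat$. In that case \eqref{eq:particular} contains a logarithm whenever some homogeneous polynomial $P$ of degree $n-2$ is not orthogonal to $e_i$.

Suppose that the smallest positive $\mu_i$ is an integer $n$. For Dirichlet or mixed conditions and $n\ge2$, we have $e_i>0$. Take $P=l_1^{n-2}$, where $l_1$ is linear and positive on the sector. For Neumann conditions and $n\ge3$, take $P=l_1^{n-3}l_2$, where $l_2$ is linear and, like $e_i$, changes sign on the bisector.

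Two cases remain, both with $\omega=\pi/2$. In the Neumann case, $\cS^2_K$ is spanned by $y_1^2$ and $y_2^2$. At the next exponent $4$, take $P=y_1y_2$ and note that $\int_0^{\pi/2}\sin2\vartheta\cos4\vartheta\,d\vartheta=-1/3$. In the mixed case, with the Dirichlet side at $\vartheta=0$, the space $\cS^1_K$ is spanned by $y_2$. At the next exponent $3$, take $P=y_1$ and note that $\int_0^{\pi/2}\cos\vartheta\sin3\vartheta\,d\vartheta=1/2$.
\end{proof}

\subsection{The logarithmic order}

For $K\in\cK$ put $\Lambda=\Lambda_K=s-m_K/p$, so that $\Lambda_K\le\lambda_K$ and $\Lambda_K<k$. Let $\cW_K$ be the quotient of $\cS_K^{\Lambda}$ by the polynomials it contains. This space is nontrivial exactly when $K$ is critical. We choose representatives linearly and independent of $z$. The map $w\mapsto w^\flat$ is well defined on $\cW_K$, and $(w^\flat)^\flat=0$.

Fix $\varepsilon>0$ such that $(\Lambda_K,\Lambda_K+2\varepsilon]\cap\Sigma_K=\emptyset$ for all $K\in\cK$. If $v\in\cH$ near $x$, let $[v]_x\in\cW_{K_x}$ be the class of its component of degree $\Lambda=\Lambda_{K_x}$ at $x$. This class is zero for polynomials. Lemma~\ref{lem:expansion} gives
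\begin{equation}\label{eq:expansion}
v(x+\xi)=P_x(\xi)+[v]_x(\xi)+R_x(\xi),\qquad P_x\in\cP_{k-1},\qquad|R_x(\xi)|\lesssim|\xi|^{\Lambda+2\varepsilon},
\end{equation}
and all three terms belong to $\cH$.

\begin{definition}[order]\label{def:order}
By induction on $m_K$, set $\kappa(0)=-\infty$ and, for $0\ne w\in\cW_K$,
\[
\kappa(w)=\max\Bigl\{0,\ a(w)+\frac1p,\ 1+\kappa(w^\flat)\Bigr\},\qquad
a(w)=\max_{x\in\overline K\setminus L}\kappa([w]_x).
\]
The recursion in $w^\flat$ stops after one step. We call $\kappa([v]_x)$ the \emph{order of $v$ at $x$}, and put
\[
\kappa_*=\max\{\kappa(w):K\in\cK,\ w\in\cW_K\}.
\]
\end{definition}

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item $\kappa(w_1+cw_2)\le\max\{\kappa(w_1),\kappa(w_2)\}$ for $c\in\R$. Orders are invariant under dilations.
\item Each $w\in\cW_K$ has order $\kappa(w)$ on $L$ and order at most $\kappa(w)-1/p$ off $L$. Moreover, $\kappa(w^\flat)\le\kappa(w)-1$.
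\item Theorem~\ref{thm:main}(iv) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (i) follows by induction from the linearity of $w\mapsto[w]_x$ and $w\mapsto w^\flat$, treating first the classes with $w^\flat=0$. Item (ii) follows from the definition and the independence of $z$. Together they give $\kappa(w+cw^\flat)=\kappa(w)$, which by \eqref{eq:quasi} is the dilation invariance.

If $m=2$, then $\kappa(w)=0$ for $w\ne0$ by Lemma~\ref{lem:exponents}. The components of a harmonic function are harmonic and homogeneous. By induction, a nonzero class with a harmonic representative therefore has order $n/p$ with $0\le n\le m-2$. This applies to $w^\flat$. A second induction gives $\kappa(w)=i+n/p$ with $i\le1$ and $n\le m-2$ for every $w\ne0$.

A nonzero class $w^\flat$ requires $m\ge3$ and, by \eqref{eq:particular}, $\Lambda\ge2$. It thus requires $s\ge2+3/p$. If no critical cone has a critical tangent cone of smaller codimension, then $a(w)=-\infty$ for all $w$. Finally, an equation $\lambda_K+m_K/p=\lambda_{K'}+m_{K'}/p$ with $m_K\ne m_{K'}$ determines $p$.
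\end{proof}

\subsection{Regularity of local solutions}

Set $\Phi_\kappa(t)=t^s\ell(t)^\kappa$ for $\kappa\ge0$, and $\Phi_\kappa(t)=t^{s+\varepsilon}$ for $-\infty\le\kappa<0$.

\begin{proposition}\label{prop:upper}
Fix $K\in\cK$ and $\kappa\in[-\infty,\kappa_*]$. Let $x\in\overline K$ and $0<t\le h$. If $v\in\cH(B_{3h}(x))$ has order at most $\kappa$ at every point of $\overline K\cap B_{3h}(x)$, then
\begin{equation}\label{eq:upper}
E(v,t;B_h(x))\lesssim\Phi_\kappa(t/h)\,\|v\|_{L^p(K\cap B_{3h}(x))},
\end{equation}
uniformly in $x$, $t$, $h$. For $\kappa=\kappa_*$ the condition on the order is void.
\end{proposition}

\begin{proof}
We use induction on $m$. The assertion is invariant under dilations and under translations along $L$. When $t$ is comparable to $h$, it follows from \eqref{eq:trivial}. We use this without comment when covering a set by smaller balls.

\emph{Step 1 (away from $L$):} This step is void for $m=0$. Cover the compact set $\{(0,y)\in\overline K:|y|=1\}$ by finitely many balls in which $K$ agrees with a translate of a cone of smaller codimension. The induction hypothesis and Lebesgue's covering lemma give $\delta\in(0,1/3)$ such that \eqref{eq:upper} holds whenever $h\le\delta\dist(x,L)$.

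Let $A=\{\xi\in B_2:\dist(\xi,L)>1/2\}$. Covering $A$ by small balls, we obtain
\begin{equation}\label{eq:annulus}
E(g,\tau;A)\lesssim\Phi_\gamma(\tau)\|g\|_{L^\infty(K\cap B_3)},\qquad0<\tau\le1,
\end{equation}
for all $g\in\cH(B_3)$ whose order off $L$ is at most $\gamma$.

\emph{Step 2 (centre on $L$):} Let $v\in\cH(B_8)$ have order at most $\kappa$ and $\|v\|_{L^p(K\cap B_8)}=1$. We claim that $E(v,t;B_1)\lesssim\Phi_\kappa(t)$ for $t\le1$.

For $z\in L\cap\overline B_1$, write $w_z=[v]_z$. Expansion \eqref{eq:expansion} holds on $B_3(z)$, with bounds uniform in $z$. For $\rho\le1$ and modulo $\cP_{k-1}$,
\[
v(z+\rho\xi)=\rho^\Lambda\bigl(w_z(\xi)+w_z^\flat(\xi)\log\rho\bigr)+R_z(\rho\xi).
\]
By Lemma~\ref{lem:order}, the orders of $w_z$, $w_z^\flat$, and $R_z$ off $L$ are at most $\kappa-1/p$, $\kappa-1-1/p$, and $\kappa$. Furthermore, $w_z=0$ if $\kappa<0$, and $w_z^\flat=0$ if $\kappa<1$.

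Choose $J$ with $2^{-J-1}<t\le2^{-J}$. For $\rho=2^{-j}$ with $0\le j<J$, the layer $\{x\in B_1:\rho/2<\dist(x,L)\le\rho\}$ is covered by $O(\rho^{m-d})$ sets $z+\rho A$. Apply \eqref{eq:annulus} to each of the three terms on each of these sets. Since $\rho^{(m-d)/p}\rho^{d/p}\rho^\Lambda=\rho^s$, the $L^p$-norm of $o_tv$ over the layer is bounded by a constant times
\begin{equation}\label{eq:layer}
\mathbf 1_{\kappa\ge0}\,\rho^s\Phi_{\kappa-1/p}(t/\rho)
+\mathbf 1_{\kappa\ge1}\,\ell(t)\rho^s\Phi_{\kappa-1-1/p}(t/\rho)
+\rho^{s+2\varepsilon}\Phi_\kappa(t/\rho).
\end{equation}
The rest of $B_1$ is covered by $O(\rho^{m-d})$ balls $B_{2\rho}(z)$ with $\rho=2^{-J}$. There the same bound follows from \eqref{eq:trivial}.

We now take the $\ell^p$-norm over $j=0,\dots,J$. For $\gamma\ge0$,
\[
\bigl\|\bigl(2^{-js}\Phi_{\gamma-1/p}(2^jt)\bigr)_{j\le J}\bigr\|_{\ell^p}\lesssim\Phi_\gamma(t).
\]
Indeed, for $\gamma\ge1/p$ there are $O(\ell(t))$ terms, each at most $t^s\ell(t)^{\gamma-1/p}$. For $\gamma<1/p$ the terms $t^s(2^jt)^\varepsilon$ form a geometric sequence. This handles the first two terms of \eqref{eq:layer}, with $\gamma=\kappa$ and $\gamma=\kappa-1$. The third term is at most $\rho^\varepsilon\Phi_\kappa(t)$. The claim follows.

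\emph{Step 3 (general centre):} Let $h=1$. Cover the points of $K\cap B_1(x)$ within distance $1/16$ of $L$ by boundedly many balls $B_{1/8}(z)$ with $z\in L$ and $B_1(z)\subset B_3(x)$. Step~2 applies to these after scaling. Cover the remaining points by boundedly many balls of radius $\delta/16$ centred at such points, and apply Step~1.
\end{proof}

The next result shows that the order also describes the modulus of smoothness from below. Let $Z(r,\delta)=\{(z,y)\in K:|z|<r,\ |y|<\delta\}$.

\begin{proposition}\label{prop:lower}
Let $K\in\cK$ be critical.
\begin{enumerate}
\item For $0\ne w\in\cW_K$ there is $c>0$ such that, for all $r,\delta>0$,
\[
\liminf_{t\to0}\frac{E(w,t;Z(r,\delta))}{\Phi_{\kappa(w)}(t)}\ge c\,r^{(d-m)/p}.
\]
\item Let $v\in\cH$ near a point $x$ with tangent cone $K$, and let $v$ have order $\kappa\ge0$ at $x$. Then $\liminf_{t\to0}E(v,t;O)/\Phi_\kappa(t)>0$ for every small neighbourhood $O$ of $x$.
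\end{enumerate}
\end{proposition}

\begin{proof}
We prove both items by a joint induction on $m$.

\emph{Proof of (i):} The function $o_tw$ is independent of $z$. For $X\subset\cC$, let $N(w,t;X)$ be its norm in $L^p(X)$ with respect to $m$-dimensional measure. Then $E(w,t;Z(r,\delta))$ is a constant times $r^{(d-m)/p}N(w,t;\delta\cC_1)$, where $\cC_1=\{y\in\cC:|y|<1\}$. By \eqref{eq:quasi},
\begin{equation}\label{eq:scale}
N(w,t;\rho X)=\rho^sN(w+w^\flat\log\rho,\ t/\rho;\ X).
\end{equation}
Proposition~\ref{prop:upper} gives $N(w^\flat,t;\cC_1)=o(\Phi_{\kappa(w)}(t))$. By \eqref{eq:scale} with $\rho=\delta$, the lower limit is therefore independent of $\delta$, and we take $\delta=1$.

\emph{Step 1 (the core):} The seminorm $N(\cdot,1;\cC_1)$ is a norm on $\cW_K$. Indeed, if it vanishes, then $w$ is a polynomial on an open subset of $K$, and thus on $K$ by analyticity. Now \eqref{eq:scale} with $\rho=t$ yields $N(w,t;\cC_1)\gtrsim t^s$ for small $t$. If $w^\flat\ne0$, it yields $N(w,t;\cC_1)\gtrsim t^s\ell(t)$.

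\emph{Step 2 (the layers):} Put $a=a(w)$, $b=a(w^\flat)$, and $X=\{y\in\cC:1/2<|y|<1\}$. Suppose that $w$ has order at most $\gamma$ at two points $x$ and $\rho x$ of a ray. By \eqref{eq:quasi} and Lemma~\ref{lem:order}, both $w$ and $w^\flat$ then have order at most $\gamma$ on the whole ray. Hence $b\le a$, and the maxima $a$ and $b$ are attained at points with $z=0$ and $1/2<|y|<1$.

If $a=-\infty$, Step~1 finishes the proof. Let $a\ge0$. Proposition~\ref{prop:upper} and the induction hypothesis (ii) show that, for small $\tau$,
\[
\Phi_a(\tau)\lesssim N(w,\tau;X)\lesssim\Phi_a(\tau),\qquad N(w^\flat,\tau;X)\lesssim\Phi_b(\tau),
\]
and that $N(w^\flat,\tau;X)\gtrsim\Phi_b(\tau)$ if $b\ge0$.

Let $n=\log_2(1/t)$ be large and $1\le j\le n/2$. Then $\ell(2^jt)$ is comparable to $n$. We estimate $N_j=t^{-s}N(w,t;2^{-j}X)$ by \eqref{eq:scale} and the triangle inequality.
\begin{itemize}
\item If $a\ge b+1$, then $N_j\ge cn^a-Cjn^{a-1}\gtrsim n^a$ for $j\le\theta n$, with a small fixed $\theta>0$.
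\item If $a<b+1$, then $b\ge0$ and $N_j\ge cjn^b-Cn^a\gtrsim n^{b+1}$ for $n/4\le j\le n/2$.
\end{itemize}
In each case the number of these $j$ is comparable to $n$, and the sets $2^{-j}X$ are disjoint. Thus
\[
N(w,t;\cC_1)\gtrsim t^s\ell(t)^{\max\{a,b+1\}+1/p}.
\]
By Definition~\ref{def:order}, $\kappa(w)$ is the largest of the logarithmic exponents obtained in Steps~1 and~2.

\emph{Proof of (ii):} For small $O$, all its points have codimension at most $m$. Moving $x$ to a point of $O$ where the order of $v$ is largest, we may assume that $v$ has order at most $\kappa$ throughout $O$. Take $x=0$ and $w=[v]_0$ in \eqref{eq:expansion}. The remainder $R_0$ has order at most $\kappa$ near $0$. For $t\le r$ and small $r$, Proposition~\ref{prop:upper} gives
\[
E(R_0,t;Z(r,r))\lesssim r^{\Lambda+2\varepsilon+d/p}\,\Phi_\kappa(t/r)\lesssim r^{(d-m)/p+2\varepsilon}\,\Phi_\kappa(t).
\]
For a sufficiently small fixed $r$, this is less than half of the lower bound (i) for $w$.
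\end{proof}

\section{A shift theorem}\label{sec:shift}

\subsection{Approximation by local solutions}

Let $\mathcal Q_j$ be the set of dyadic cubes of side $2^{-j}$ that meet $\Omega$. For $Q\in\mathcal Q_j$, let $Q^*$ be the concentric open cube with three times the side. For $u\in L^p(\Omega)$ define
\[
D_j(u)=\Bigl\|\Bigl(\inf_{v\in\cH(Q^*)}\|u-v\|_{L^p(\Omega\cap Q^*)}\Bigr)_{Q\in\mathcal Q_j}\Bigr\|_{\ell^p}.
\]
This is a seminorm, and $D_j(u)\lesssim\|u\|_{L^p(\Omega)}$. Below, $j_0$ is a sufficiently large fixed integer.

\begin{proposition}\label{prop:marchaud}
Let $V\Subset U$, $u\in L^p(\Omega)$, and $2^{-J-1}<t\le2^{-J}$ with $J\ge j_0$. Then
\[
E(u,t;V)\lesssim\Phi_{\kappa_*}(t)\|u\|_{L^p(\Omega)}+\sum_{j=j_0}^J\Phi_{\kappa_*}(2^jt)\,D_j(u).
\]
\end{proposition}

\begin{proof}
Consider only cubes that meet $\Omega\cap V$. By Lebesgue's covering lemma, $\Omega$ agrees in $Q^*$ with a translate of a cone from $\cK$ whenever $Q\in\mathcal Q_j$ and $j\ge j_0$. Cover $\Omega\cap Q$ by boundedly many balls of radius $2^{-j}/3$. Proposition~\ref{prop:upper} yields
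\begin{equation}\label{eq:cube}
E(v,t;Q)\lesssim\Phi_{\kappa_*}(2^jt)\|v\|_{L^p(\Omega\cap Q^*)},\qquad v\in\cH(Q^*),\quad t\le2^{-j}.
\end{equation}
Choose $v_Q\in\cH(Q^*)$ attaining the infima in $D_j(u)$ up to arbitrarily small errors, which we suppress. If $Q_J\subset\dots\subset Q_{j_0}$ is a chain of cubes with $Q_j\in\mathcal Q_j$, then on $\Omega\cap Q_J^*$,
\[
u=v_{Q_{j_0}}+\sum_{j=j_0+1}^J(v_{Q_j}-v_{Q_{j-1}})+(u-v_{Q_J}).
\]
Evaluate $o_t$ at a point of $Q_J$ and take the $L^p$-norm over $\Omega\cap V$.

The difference $v_{Q_j}-v_{Q_{j-1}}$ belongs to $\cH(Q_j^*)$, and every cube has $2^d$ children. By \eqref{eq:cube}, the $j$-th term therefore contributes $O\bigl(\Phi_{\kappa_*}(2^jt)(D_j(u)+D_{j-1}(u))\bigr)$. The first term contributes $O(\Phi_{\kappa_*}(t)\|u\|_{L^p})$ by \eqref{eq:cube}. The last one contributes $O(D_J(u))$ by \eqref{eq:trivial}. Since $\Phi_{\kappa_*}(2\tau)\lesssim\Phi_{\kappa_*}(\tau)$, the assertion follows.
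\end{proof}

\subsection{Estimates in terms of the right-hand side}

For $0<h\le1$, let $\cR_h=(-\Delta+h^{-2})^{-1}$ with the boundary conditions of \eqref{eq:problem}. The weak maximum principle gives $\|\cR_h\|_{L^\infty\to L^\infty}\le h^2$. By symmetry and interpolation, the same bound holds on every $L^p(\Omega)$. Likewise, $T$ is bounded on every $L^p(\Omega)$, because it is symmetric and bounded on $L^\infty(\Omega)$ by the usual truncation argument.

\begin{lemma}\label{lem:D}
Let $F\in L^\infty(\R^d)$, $f=F|_\Omega$, $u=Tf$, and $h=2^{-j}$ with $j\ge j_0$. Then
\begin{align}
D_j(u)&\lesssim h^2\|f\|_{L^p(\Omega)},&D_j(u)&\lesssim h^k\|F\|_{W^{k-2,p}(\R^d)},\label{eq:D1}\\
D_j(u)&\lesssim\|\cR_hf\|_{L^p(\Omega)},&\|u\|_{L^p(\Omega)}&\lesssim\|\cR_1f\|_{L^p(\Omega)}.\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}
For $Q\in\mathcal Q_j$, let $T_Q$ be the variational solution operator of $-\Delta$ on the space $\{\phi\in H^1_D:\phi=0\text{ on }\Omega\setminus Q^*\}$. Such $\phi$ vanish on half of $\Omega$. The Sobolev--Poincar\'e and H\"older inequalities therefore give
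\[
\|\phi\|_{L^1}\lesssim|\{\phi\ne0\}|^{1/d+1/2}\|\nabla\phi\|_{L^2}.
\]
Test the equation for $T_Qg$ with $\phi_\tau=(T_Qg-\tau)_+$, $\tau\ge0$. For $I(\tau)=\|\phi_\tau\|_{L^1}$ this yields $I\lesssim\|g\|_{L^\infty}|I'|^{1+2/d}$ and $I(0)\lesssim\|g\|_{L^\infty}h^{d+2}$. Integration shows that $I$ vanishes for $\tau\ge Ch^2\|g\|_{L^\infty}$. The same applies to $-g$. By symmetry and interpolation, $\|T_Qg\|_{L^p}\lesssim h^2\|g\|_{L^p(\Omega\cap Q^*)}$.

For every $P\in\cP_{k-3}$ we have $u-T_Q(f-P)\in\cH(Q^*)$. If $\Gamma_D=\emptyset$, this uses that $\cP_{k-3}$ contains the constants. The choice $P=0$ gives the first estimate in \eqref{eq:D1}. The Bramble--Hilbert lemma on $Q^*$ gives the second.

Finally, $u=\cR_hf+T(h^{-2}\cR_hf)$ for all $h\le1$, up to subtracting the mean of $\cR_hf$ if $\Gamma_D=\emptyset$. This identity, \eqref{eq:D1}, and the boundedness of $T$ imply \eqref{eq:D2}.
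\end{proof}

Let $s_*'$ be the critical order for the exponent $p'$ and $U=\R^d$. Recall that $s_*'>2/p'$.

\begin{lemma}\label{lem:dual}
If $0<\sigma<\min\{2,s_*'\}$, then for $g\in L^\infty(\Omega)$ and $0<h\le1$,
\[
\|\cR_hg\|_{B^\sigma_{p',\infty}(\Omega)}\lesssim h^{2-\sigma}\|g\|_{L^{p'}(\Omega)} .
\]
\end{lemma}

\begin{proof}
We apply the preceding results with $p'$ in place of $p$, with $U=\R^d$, and with an admissible $k$. Let $\|g\|_{L^{p'}}=1$ and $v=\cR_hg$. Then $\|v\|_{L^{p'}}\le h^2$. Also $v=T(g-h^{-2}v)$, up to a constant if $\Gamma_D=\emptyset$, and $\|g-h^{-2}v\|_{L^{p'}}\le2$. By \eqref{eq:D1}, $D_j(v)\lesssim\min\{h,2^{-j}\}^2$.

Since $\sigma<s_*'$, the function $\Phi$ in Proposition~\ref{prop:marchaud} is $O(\tau^\sigma)$. Hence
\[
E(v,t;\Omega)\lesssim t^\sigma\Bigl(h^2+\sum_{j\ge0}2^{j\sigma}\min\{h,2^{-j}\}^2\Bigr)\lesssim t^\sigma h^{2-\sigma}.
\]
Now use \eqref{eq:EM} and (B1).
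\end{proof}

\begin{lemma}\label{lem:data}
Let $2/p<s<k$ and $q\in[1,\infty]$. Then $T$ extends to $Y^s_{p,q}$, and
\[
\|Tf\|_{L^p(\Omega)}+\bigl\|\bigl(2^{js}D_j(Tf)\bigr)_{j\ge j_0}\bigr\|_{\ell^q}\lesssim\|f\|_{Y^s_{p,q}} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1:} We find $\sigma\ge0$ with $\sigma>2-s$ such that
\begin{equation}\label{eq:neg}
\|\cR_h(F|_\Omega)\|_{L^p(\Omega)}\lesssim h^{2-\sigma}\|F\|_{B^{-\sigma}_{p,1}(\R^d)}
\end{equation}
for all bounded $F$. If $Y^s_{p,q}$ is a space $\widetilde B$, we consider only $F$ supported in $\overline\Omega$.

For $s>2$ take $\sigma=0$ and use $B^0_{p,1}\subset L^p$. Let $s\le2$, so that $p>1$. For $g\in L^\infty(\Omega)$ put $v=\cR_hg$. By symmetry, $\int_\Omega g\,\cR_h(F|_\Omega)=\int_\Omega Fv$. We also have $|\int F\widetilde v|\lesssim\|F\|_{B^{-\sigma}_{p,1}}\|\widetilde v\|_{B^\sigma_{p',\infty}}$ on $\R^d$. By Lemma~\ref{lem:dual}, it thus suffices to find $\sigma\in(2-s,\min\{2,s_*'\})$ and an extension $\widetilde v$ of $v$ with
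\[
\int_\Omega Fv=\int_{\R^d}F\widetilde v,\qquad\|\widetilde v\|_{B^\sigma_{p',\infty}(\R^d)}\lesssim\|v\|_{B^\sigma_{p',\infty}(\Omega)}.
\]
Note that $0\le2-s<2/p'<s_*'$. There are three cases.
\begin{itemize}
\item If $s>1+1/p$, take $\sigma\in(2-s,1/p')$ and extend by zero, using (B3).
\item If $s\le1+1/p$, $\Gamma_D=\partial\Omega$, and $p\ge2$, take $\max\{1,2-s\}<\sigma<\min\{1+1/p',s_*'\}$. This is possible because $1\le2/p'\le1+1/p'$. Extend by zero. Since $v\in H^1_0(\Omega)$, the gradient of $\widetilde v$ is the zero extension of $\nabla v$. Apply (B3) to $\nabla v$ with $a=\sigma-1$.
\item Otherwise $F$ is supported in $\overline\Omega$. Take $\sigma\in(2-s,2/p')$ and the extension from (B2).
\end{itemize}

\emph{Step 2:} The space $Y^s_{p,q}$ embeds in $B^{-\sigma}_{p,1}(\Omega)$ or $\widetilde B^{-\sigma}_{p,1}(\Omega)$, respectively. Smooth functions are dense there by (B2). Estimates \eqref{eq:D2} and \eqref{eq:neg}, with (B2), extend $T$ uniquely to a bounded operator from that space to $L^p(\Omega)$. The extension agrees with the original $T$ on bounded data.

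\emph{Step 3:} For $f\in B^{s-2}_{p,q}(\Omega)$, let $F$ be its extension from (B2), and put $F_i=\varphi_i*F$. For $f\in\widetilde B^{s-2}_{p,q}(\Omega)$, put $F=f$ and $F_i=\Pi(\varphi_i*F)$. In both cases the $F_i$ are bounded, and $Tf=\sum_iT(F_i|_\Omega)$ in $L^p(\Omega)$. With $\alpha_i=2^{i(s-2)}\|\varphi_i*F\|_{L^p}$, we have
\[
\|F_i\|_{B^a_{p,1}}\lesssim2^{i(a+2-s)}\alpha_i\qquad\text{for }a=-\sigma\text{ and }a=k-2 .
\]
Now \eqref{eq:D1}, \eqref{eq:D2}, and \eqref{eq:neg} give
\[
2^{js}D_j(T(F_i|_\Omega))\lesssim\min\bigl\{2^{(j-i)(s-2+\sigma)},\,2^{(i-j)(k-s)}\bigr\}\,\alpha_i .
\]
Both $s-2+\sigma$ and $k-s$ are positive. Summation over $i$ and Young's inequality for sequences finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $t\le2^jt\le1$ we have $\Phi_{\kappa_*}(2^jt)\le2^{js_*}\Phi_{\kappa_*}(t)$. Proposition~\ref{prop:marchaud} and Lemma~\ref{lem:data} with $q=1$ give, for $V\Subset V'\Subset U$ and small $t$,
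\[
E(Tf,t;V')\lesssim\Phi_{\kappa_*}(t)\Bigl(\|Tf\|_{L^p}+\sum_{j\ge j_0}2^{js_*}D_j(Tf)\Bigr)\lesssim\Phi_{\kappa_*}(t)\|f\|_{Y^{s_*}_{p,1}}.
\]
Apply \eqref{eq:EM}. For $t$ bounded away from zero, the bound on $\|Tf\|_{L^p}$ suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
Choose $\gamma>0$ with $s+\gamma<s_*$, so that $\Phi_{\kappa_*}(\tau)\lesssim\tau^{s+\gamma}$. For $u=Tf$ and $V\Subset V'\Subset U$, Proposition~\ref{prop:marchaud} gives
\[
2^{Js}E(u,2^{-J};V')\lesssim2^{-J\gamma}\|u\|_{L^p}+\sum_{j=j_0}^J2^{-(J-j)\gamma}\,2^{js}D_j(u).
\]
Take the $\ell^q$-norm in $J$, and use Lemma~\ref{lem:data}, \eqref{eq:EM}, and (B1).
\end{proof}

\section{Sharpness}\label{sec:sharp}

Again let $s=s_*$. Choose a point of $\overline\Omega\cap U$, taken as the origin, with tangent cone $K$ and a class $w\in\cW_K$ such that $\kappa(w)=\kappa_*$. Write $-\Delta w=P$. All cut-off functions below are supported in a ball $V\Subset U$ around $0$ in which $\Omega$ agrees with $K$. Their gradients are tangent to $\partial K$, so multiplication by them preserves the boundary conditions. By \eqref{eq:EM}, it suffices to prove lower bounds for $E$.

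\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\chi$ be a radial cut-off function equal to $1$ near $0$. Then $\chi w=Tf_0$, up to a constant if $\Gamma_D=\emptyset$. Here $f_0=\chi P+g$, where $g=-2\nabla\chi\cdot\nabla w-w\Delta\chi$ is bounded by \eqref{eq:quasi} and vanishes on a ball $B_\delta$.

Approximate $g$ in $L^2$ by functions $g_n\in C_0^\infty(\Omega\setminus\overline B_\delta)$, and set $f_n=\chi P+g_n\in C^\infty(\overline\Omega)$. The functions $Tf_n-Tf_0$ belong to $\cH(B_\delta)$ and tend to zero in $L^2$. By Lemma~\ref{lem:expansion}, $[Tf_n]_0\to w$.

The classes of order less than $\kappa_*$ form a subspace of the finite-dimensional space $\cW_K$, and this subspace does not contain $w$. Hence $Tf_n$ has order $\kappa_*$ at $0$ for large $n$. Proposition~\ref{prop:lower}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We superpose $J$ dilates of a truncation of $w$. Let $\chi=\chi(|y|)$ and $\eta=\eta(z)$ be cut-off functions equal to $1$ near $0$. Put $W=\chi w$ and $g=-\Delta_yW$, both functions of $y$ alone. For $j\ge1$ let
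\[
u_j=2^{-j\Lambda}\eta(z)W(2^jy),\qquad
f_j=-\Delta u_j=2^{j(2-\Lambda)}\eta(z)g(2^jy)-2^{-j\Lambda}(\Delta\eta)(z)W(2^jy).
\]

\emph{Step 1 (the data):} Since $y\cdot\nabla_yw=\Lambda w+w^\flat$, the functions $W$ and $g$ are combinations of $w$, $w^\flat$, and $P$ with smooth compactly supported coefficients. They are bounded. By Proposition~\ref{prop:upper}, they lie in $B^b_{p,\infty}(\cC)$ for $0<b<s$.

If $s\ge2$, fix $b\in(s-2,s)$ and extend $W$ and $g$ to functions in $B^b_{p,\infty}(\R^m)$ with small compact support. If $s<2$, put $b=0$ and extend them by zero. The latter case includes all cases in which the data space is a space $\widetilde B$.

Let $H$ be one of these extensions, $\zeta\in\{\eta,\Delta\eta\}$, and $H_j(z,y)=\zeta(z)H(2^jy)$. Then
\[
\|\varphi_i*H_j\|_{L^p(\R^d)}\lesssim2^{-jm/p}\min\{2^{(i-j)m/p'},\,2^{(j-i)b}\}.
\]
For $i\le j$, this is Young's inequality with $\|\varphi_i\|_{L^1_zL^p_y}\lesssim2^{im/p'}$ and $\|H_j\|_{L^p_zL^1_y}\lesssim2^{-jm}$. For $i>j$, it follows by scaling from the regularity of $H$.

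We have $\Lambda+m/p=s$, $b>s-2$, and $s-2+m/p'=\Lambda+m-2>0$. Therefore $2^{i(s-2)}\|\varphi_i*f_j\|_{L^p}\lesssim2^{-c|i-j|}$ for some $c>0$. Consequently $f^J=\sum_{j=1}^Jf_j$ satisfies
\[
\|f^J\|_{Y^s_{p,q}}\lesssim J^{1/q}.
\]

\emph{Step 2 (the solution):} Up to a constant, $Tf^J=\sum_{j=1}^Ju_j$. By \eqref{eq:quasi}, this sum equals $Jw+c_Jw^\flat$ on a cylinder $Z(r,\delta_J)$, where $c_J$ is a constant and $r$ is independent of $J$. Proposition~\ref{prop:upper} shows that the contribution of $w^\flat$ to $E$ is $o(\Phi_{\kappa_*}(t))$ as $t\to0$. Proposition~\ref{prop:lower}(i) gives
\[
\liminf_{t\to0}E(Tf^J,t;V)/\Phi_{\kappa_*}(t)\ge cJ
\]
with $c>0$ independent of $J$. For $q>1$ and large $J$, this is incompatible with a bound by $CJ^{1/q}$.
\end{proof}

\section{Polygons and polyhedra}

\begin{proof}[Proof of Corollary~\ref{cor:2d}]
Only the corner has a finite singular exponent, so $s_*=\lambda+2/p$. By Lemma~\ref{lem:exponents}, every class $w$ there has $w^\flat=0$ and $a(w)=-\infty$. Thus $\kappa_*=0$. Apply Theorem~\ref{thm:main}(i) and (B1).
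\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3d}]
For $p<2$ we have $s_*>\min\{1/2+2/p,\,3/p\}>1+1/p$. The data space is therefore $B^{s_*-2}_{p,1}(\Omega)$ for all $p$.

\emph{Step 1 (vertex exponents):} The boundary of a vertex cone $K=K_\bv$ contains open pieces of at least three distinct planes, since otherwise $L\ne\{0\}$. Hence no nonzero polynomial of degree at most $2$ vanishes on it. By Lemma~\ref{lem:expansion}, the first nontrivial space $\cS_K^\mu$ occurs at $\mu=\min\{\mu_\bv,2\}$. So $\lambda_K=\min\{\mu_\bv,2\}$, which gives the formula for $s_*$ in (i).

\emph{Step 2 (critical vertices):} Let $\bv$ be critical, so that $\lambda_K\le\pi/\omega_\be-1/p$ for all edges $\be$ at $\bv$.

If one of these angles exceeds $\pi$, then $\lambda_K=\mu_\bv<1$. The space $\cW_K$ is spanned by the positive harmonic function $w=r^{\mu_\bv}e_1$.

Otherwise $K$ is convex, being the epigraph of a continuous function on $\R^2$ that is locally convex off the origin. It is then strictly contained in the wedge of each of its edges. Monotonicity of the first eigenvalue gives
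\begin{equation}\label{eq:mono}
\mu_\bv>\pi/\omega_\be\qquad\text{for all edges $\be$ at $\bv$}.
\end{equation}
Thus $\lambda_K=2<\mu_\bv$, and $\cW_K$ is spanned by the homogeneous solution $w$ of $-\Delta w=1$.

In both cases $w^\flat=0$. Hence $\kappa(w)=1/p$ if $[w]_x\ne0$ at a point $x$ of a critical edge of $K$, and $\kappa(w)=0$ otherwise. For $p=\infty$ this proves (i).

\emph{Step 3 (coupling):} Let $p<\infty$, and let $\be$ be a critical edge at the critical vertex $\bv$. Then $\omega_\be$ is the largest angle at $\bv$. We show that $[w]_x\ne0$ for $x\in\be$.

In the non-convex case, $\pi/\omega_\be\in(1/2,1)$, and we put $g=w$.

In the convex case, $\pi/\omega_\be=2+1/p$. The angles of a convex spherical $n$-gon add up to more than $(n-2)\pi\ge n\pi/3$, so $\pi/\omega_\be\in(2,3)$. Let $n_1,n_2$ be the inner unit normals of the two faces at $\be$, and put
\[
P_\be(\xi)=\frac{(n_1\cdot\xi)(n_2\cdot\xi)}{2\cos\omega_\be},\qquad g=P_\be-w .
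\]
Then $-\Delta P_\be=1$. So $g$ is harmonic, homogeneous of degree $2$, and nonnegative on $\partial K$. It is not zero, because $w$ is not a polynomial. Since $2<\mu_\bv$, the maximum principle holds for $A_G-6$ on $K\cap S^2$. It gives $g>0$ in $K$.

In both cases $g$ is positive and harmonic near $x$, and vanishes on the two faces at $\be$. The first eigenfunction of the wedge $K_x$ is positive and corresponds to the exponent $\pi/\omega_\be$. Its coefficient in the expansion of $g$ at $x$ is a positive multiple of the integral of $g$ against it, and is therefore nonzero. As $\pi/\omega_\be$ is not an integer, $[w]_x=\pm[g]_x\ne0$. This proves (i).

\emph{Step 4 (convex polyhedra):} By Step~2, a critical vertex has $\lambda_K=2$, and every vertex has $\lambda_K\le2$. This gives the formula for $s_*$ in (ii). An edge and a vertex can both be critical only if $\pi/\omega=2+1/p$.

Conversely, suppose that this equality holds. By \eqref{eq:mono}, $\mu_\bv>2$ at every vertex, so all vertices are critical and $\kappa_*=1/p$. Let $\bv$ be an endpoint of an edge with angle $\omega$. Near $\bv$, the function $T1-w$ is harmonic, and its expansion has no component of degree below $\mu_\bv$. Thus $[T1]_\bv=w$. Proposition~\ref{prop:lower}(ii) and \eqref{eq:EM} yield
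\[
M_k(T1,t;\Omega)\gtrsim t^{s_*}\ell(t)^{1/p}
\]
for small $t$, so $T1\notin B^{s_*}_{p,\infty}(\Omega)$.
\end{proof}

\end{document}
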